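\documentclass[a4paper,10pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\swapnumbers

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newtheoremstyle{citing}{3pt}{3pt}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
\theoremstyle{citing}
\newtheorem*{citing}{}

\DeclareMathOperator{\Clos}{Clos}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Dis}{Dis}

\begin{document}

\title{A short proof of the second-order rectifiability of the strata of a
closed set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
	Menne and Santilli proved that the points at which a closed subset
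	of~$\mathbf R^n$ is touched by balls from $n-m$ linearly independent
	directions form a Borel set that is second-order rectifiable of
	dimension~$m$.  We give a short proof.  Subtracting linear equations
	exhibits this set as a countable union of compact pieces of graphs of
	differences of explicit convex functions, and an explicit
	regularisation makes these graphs smooth.  The only nonelementary
	result used is a classical theorem of Whitney which the original proof
	also needs.
\end{abstract}

\paragraph{MSC-classes 2020.} 52A20 (Primary); 26B25, 28A78, 49Q15 (Secondary)

\section{Introduction}

This note gives a new proof of the following theorem of Menne and Santilli,
see \cite[4.12]{MS19}.  The notation is explained at the end of the
introduction.

\begin{citing}[Structural theorem
$\mathrm{(see~\ref{thm:main})}$]
	Suppose $m$ and $n$ are integers, $0 \leq m \leq n$, $A \subset
	\mathbf R^n$ is closed, and $B$ consists of those $a \in A$ for which
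	there are $n-m$ linearly independent vectors~$v$ with $\dist (a+v,A) =
	|v|$.

	Then, $B$ is a countably $m$~rectifiable Borel set, and there are
	countably many $m$~dimensional submanifolds of~$\mathbf R^n$ of
	class~$2$ whose union contains $\mathscr H^m$ almost all of~$B$.
\end{citing}

The proof has two steps.  Let us say that a map $\phi : \mathbf R^m \to
\mathbf R^k$ is \emph{Lipschitz delta-convex} if each of its components is the
difference of two convex Lipschitzian functions on~$\mathbf R^m$.  The first
step involves no measure theory and describes all of~$B$.

\begin{citing}[Decomposition into pieces of graphs
$\mathrm{(see~\ref{thm:decomposition})}$]
	If $m<n$, then $B$ equals the union of countably many compact sets,
	each of which lies, after a permutation of the coordinates, in the
	graph of a Lipschitz delta-convex map from $\mathbf R^m$ into $\mathbf
	R^{n-m}$.
\end{citing}

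The reason is as follows.  Suppose $a = (y,z) \in \mathbf R^m \times \mathbf
R^{n-m}$ is a nearest point in~$A$ to some point of the disc $\mathbf B (0,r)
\times \{ \zeta \}$.  Expanding a square, one finds
\begin{equation*}
	g(y) + \zeta \bullet z = |a|^2/2,
\end{equation*}
where $g$ is a convex Lipschitzian function depending only on~$A$ and the
disc.  A point of~$B$ has this property for $n-m+1$ parallel discs, taken from
a countable family, with affinely independent~$\zeta$.  Subtracting the
resulting equations removes $|a|^2/2$ and leaves a formula for $z$ in terms
of~$y$.

The decomposition shows at once that $B$ is a countably $m$~rectifiable Borel
set.  The second step is a known fact, for which we include a short proof.

\begin{citing}[Smoothing of the graphs
$\mathrm{(see~\ref{corollary:graph})}$]
	The graph of a Lipschitz delta-convex map on~$\mathbf R^m$ is
	$\mathscr H^m$ almost covered by countably many graphs of maps of
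	class~$2$.
\end{citing}

\paragraph{Connection to the original proof}  In~\cite{MS19}, the set $B$ is
parametrised by the nearest point projection onto~$A$.  That route requires
Borel measurability of the dimension and the relative interior of a varying
convex set, quadratic estimates for the projection, and an exhaustion argument
based on the coarea formula for rectifiable sets.  It ends with a pointwise
criterion for higher-order rectifiability from a separate paper and with
Whitney's theorem~\ref{thm:whitney}.  Of these ingredients we keep only the
last.  Nor do we use Alexandrov's theorem or any result on singular sets of
convex functions.

\paragraph{Connection to convex analysis}  Zaj{\'\i}{\v c}ek covered the
singular sets of a convex function by graphs of differences of convex
functions in~\cite{Zaj79}, and Alberti proved their second-order
rectifiability in~\cite{Alb94}.  Rataj and Zaj{\'\i}{\v c}ek obtained such a
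covering for the strata of a set of positive reach in
\cite[Proposition~5.1]{RZ17}.  Haj{\l}asz~\cite{Haj22} used the same two steps
as we do for a different set, that of the points having several nearest points
in~$A$.  The subtraction of equations is Zaj{\'\i}{\v c}ek's idea.  Our
contribution is to notice that it applies directly to an arbitrary closed set,
and that the use of compact discs settles finiteness, Lipschitz continuity,
and measurability together.  The sources of the second step are given
in~\ref{remark:sources}.

\paragraph{Notation}  As in~\cite{Fed69}, $\mathbf B(a,r)$ is a closed ball,
$x \bullet y$ is the inner product, and $\mathscr L^m$ and $\mathscr H^m$ are
the Lebesgue and Hausdorff measures.  A set is \emph{countably
$m$~rectifiable} if it is a countable union of Lipschitzian images of bounded
subsets of~$\mathbf R^m$, where $\mathbf R^0 = \{ 0 \}$.  We write $f[S]$ for
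the image of~$S$ under~$f$.  For $m \geq 1$, we freely use that $\mathscr H^m
= \mathscr L^m$ on~$\mathbf R^m$ and that $\mathscr H^m (f[S]) \leq (\Lip f)^m
\mathscr H^m (S)$ if $f$ is Lipschitzian.

\section{Convex functions}

In this section, $m$ is a positive integer, and our aim is the smoothing
statement~\ref{corollary:graph}.  We first record the one theorem that we
quote without proof.

\begin{theorem}[Whitney, see \protect{\cite{Whi51} and \cite[3.1.15]{Fed69}}]
\label{thm:whitney}
	Suppose $f : \mathbf R^m \to \mathbf R$ is differentiable with
	Lipschitzian gradient, $0 < r < \infty$, and $\varepsilon > 0$.

	Then, some function $F : \mathbf R^m \to \mathbf R$ of class~$2$
	satisfies
	\begin{equation*}
		\mathscr L^m ( \mathbf B(0,r) \cap \{ y : F(y) \neq f(y) \} )
		< \varepsilon.
	\end{equation*}
\end{theorem}

\begin{lemma} \label{lemma:envelope}
	Suppose $g : \mathbf R^m \to \mathbf R$ is convex and Lipschitzian, $0
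	< r < \infty$, and $\varepsilon > 0$.

	Then, some differentiable function $f : \mathbf R^m \to \mathbf R$
	with Lipschitzian gradient satisfies
	\begin{equation*}
		\mathscr L^m ( \mathbf B(0,r) \cap \{ y : f(y) \neq g(y) \} )
		< \varepsilon.
	\end{equation*}
\end{lemma}

\begin{proof}
	Choose $0 < \delta < r$ with $\mathscr L^m ( \mathbf B(0,r)) -
	\mathscr L^m ( \mathbf B (0,r-\delta)) < \varepsilon$.  Multiplying
	$g$ by a positive number, we may assume $\Lip g \leq \delta$.  For
	$x,y \in \mathbf R^m$, let
	\begin{equation*}
		h(x) = \sup_{w \in \mathbf R^m} \big ( g(x+w) - |w|^2 \big ),
		\qquad
		f(y) = \inf_{x \in \mathbf R^m} \big ( h(x) + |y-x|^2 \big ).
	\end{equation*}
	Since $g(x+w) - |w|^2 < g(x)$ for $|w| > \delta$, the supremum is
	attained at some $w \in \mathbf B(0,\delta)$.  The function~$h$ is
	convex with $\Lip h \leq \delta$, being a supremum of such functions.
	Hence the infimum is attained, and, by strict convexity, at exactly
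	one point~$p(y)$.

	\emph{We have $\Lip p \leq 1$.}  Comparing the minimiser $p(y)$ with
	$p(y) + t (x-p(y))$, using the convexity of~$h$, and letting $t \to
	0+$, we obtain
	\begin{equation*}
		h(x) - h(p(y)) \geq 2 (y-p(y)) \bullet (x-p(y)) \quad
		\text{for $x,y \in \mathbf R^m$}.
	\end{equation*}
	Take $x = p(\eta)$ and add the inequality with $y$ and $\eta$
	interchanged.  This gives $|p(\eta)-p(y)|^2 \leq (\eta-y) \bullet
	(p(\eta)-p(y))$, whence $|p(\eta)-p(y)| \leq |\eta-y|$.

	\emph{The function $f$ has a Lipschitzian gradient.}  Let $v(y) =
	2(y-p(y))$, so that $\Lip v \leq 4$.  For $y, \eta \in \mathbf R^m$,
	\begin{equation*}
		f(\eta) \leq h(p(y)) + |\eta-p(y)|^2 = f(y) + v(y) \bullet
		(\eta-y) + |\eta-y|^2.
	\end{equation*}
	Together with the inequality with $y$ and $\eta$ interchanged, this
	yields $|f(\eta) - f(y) - v(y) \bullet (\eta-y)| \leq 5 |\eta-y|^2$.
	Thus $\grad f = v$.

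	\emph{The compact set $C = \mathbf B(0,r) \cap \{ y : f(y) = g(y) \}$
	is large.}  The definition of~$h$ implies $g \leq f$.  Given $x \in
	\mathbf B(0,r-\delta)$, pick $y \in \mathbf B (x,\delta)$ with $h(x) =
	g(y) - |y-x|^2$.  Then,
	\begin{equation*}
		g(y) \leq f(y) \leq h(x) + |y-x|^2 = g(y),
	\end{equation*}
	so $y \in C$ and $p(y) = x$.  Therefore $\mathbf B(0,r-\delta) \subset
	p[C]$, and $\Lip p \leq 1$ gives $\mathscr L^m ( \mathbf
	B(0,r-\delta)) \leq \mathscr L^m (C)$.  The choice of~$\delta$ now
	implies the conclusion.
\end{proof}

\begin{corollary} \label{corollary:graph}
	Suppose $\phi : \mathbf R^m \to \mathbf R^k$ is Lipschitz
	delta-convex.

	Then, there are maps $\psi_1, \psi_2, \ldots : \mathbf R^m \to \mathbf
	R^k$ of class~$2$ whose graphs cover $\mathscr H^m$ almost all of the
	graph of~$\phi$.
\end{corollary}

\begin{proof}
	For each positive integer~$i$, we apply \ref{lemma:envelope} and then
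	\ref{thm:whitney}, with $r = i$ and $\varepsilon = (4ki)^{-1}$, to
	each of the $2k$ convex functions representing~$\phi$.  This yields a
	map $\psi_i$ of class~$2$ with
	\begin{equation*}
		\mathscr L^m ( \mathbf B(0,i) \cap \{ y : \psi_i(y) \neq
		\phi(y) \} ) < 1/i.
	\end{equation*}
	Hence $\{ y : \text{$\psi_i (y) \neq \phi(y)$ for all $i$} \}$ has
	$\mathscr L^m$ measure zero, and its image under the Lipschitzian map
	$y \mapsto (y,\phi(y))$ has $\mathscr H^m$ measure zero.
\end{proof}

\begin{remark} \label{remark:sources}
	It is well known that a convex function agrees with a function of
	class~$2$ off a set of small measure; see \cite{Alb94} and the
	references in~\cite{Haj22}.  The usual proofs start from Alexandrov's
	theorem.  Azagra, Cappello, and Haj{\l}asz obtained
	\ref{lemma:envelope} without that theorem in~\cite{ACH23}, by means of
	McMullen's argument on inner parallel bodies from~\cite{McM74}.  Our
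	comparison of measures is a version of that argument with paraboloids
	in place of balls, which avoids passing between functions and
	boundaries of convex bodies.  The function~$f$ is the regularisation
	of Lasry and Lions~\cite{LL86}, and the properties of $p$ and $\grad
	f$ verified above are due to Moreau~\cite{Mor65}.
\end{remark}

\section{Nearest points}

After recalling the distance bundle in
\ref{def:dis}--\ref{remark:dis}, we derive the equation attached to a disc
in~\ref{lemma:disc}.  The decomposition follows in~\ref{thm:decomposition},
and the structural theorem in~\ref{thm:main}.

\begin{definition}[see \protect{\cite[4.1, 4.12]{MS19}}] \label{def:dis}
	Suppose $A \subset \mathbf R^n$.  For $a \in \Clos A$, let
	\begin{equation*}
		\Dis (A,a) = \mathbf R^n \cap \{ v : \dist (a+v,A) = |v| \},
	\end{equation*}
	and let $\dim \Dis (A,a)$ be the dimension of its affine hull.  For
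	integers $0 \leq m \leq n$, let
	\begin{equation*}
		B_m (A) = (\Clos A) \cap \{ a : \dim \Dis (A,a) \geq n-m \}.
	\end{equation*}
\end{definition}

\begin{remark} \label{remark:dis}
	These sets do not change if $A$ is replaced by its closure.  A
	vector~$v$ belongs to $\Dis (A,a)$ if and only if $2 v \bullet (b-a)
	\leq |b-a|^2$ for all $b \in A$.  Hence $\Dis(A,a)$ is convex and
	contains~$0$.  In particular, $a \in B_m(A)$ if and only if
	$\Dis(A,a)$ contains $n-m$ linearly independent vectors.  For
	closed~$A$, the set $B_m(A)$ is therefore the set~$B$ of the
	introduction.
\end{remark}

\begin{lemma} \label{lemma:disc}
	Suppose $A$ is a nonempty closed subset of $\mathbf R^m \times \mathbf
	R^k$, $\zeta \in \mathbf R^k$, $0 < r < \infty$, $D = \mathbf B (0,r)
	\times \{ \zeta \} \subset \mathbf R^m \times \mathbf R^k$, and
	\begin{equation*}
		K (\zeta,r) = A \cap \{ a : \textup{$|x-a| = \dist (x,A)$ for
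		some $x \in D$} \}.
	\end{equation*}

	Then, $K(\zeta,r)$ is compact, and there is a convex Lipschitzian
	function $g : \mathbf R^m \to \mathbf R$ such that
	\begin{equation*}
		g(y) + \zeta \bullet z = |a|^2/2 \quad \text{whenever $a =
		(y,z) \in K(\zeta,r)$}.
	\end{equation*}
\end{lemma}

\begin{proof}
	The set of $(x,a) \in D \times A$ with $|x-a| = \dist (x,A)$ is closed
	and bounded, so its projection $K(\zeta,r)$ is compact.  Let $u(x) = (
	|x|^2 - \dist (x,A)^2 )/2$ and
	\begin{equation*}
		g(y) = \sup \{ \eta \bullet y - u (\eta,\zeta) : \eta \in
		\mathbf R^m, \ |\eta| \leq r \} \quad \text{for $y \in \mathbf
		R^m$}.
	\end{equation*}
	As $u$ is bounded on~$D$, the function $g$ is real valued and convex
	with $\Lip g \leq r$.  For $a = (y,z) \in A$, we have
	\begin{equation*}
		g(y) + \zeta \bullet z = \sup_{x \in D} \big ( x \bullet a -
		u(x) \big ) = \frac{|a|^2}{2} - \inf_{x \in D} \frac{|x-a|^2 -
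		\dist (x,A)^2}{2}.
	\end{equation*}
	The last numerator is nonnegative, and it vanishes for some $x \in D$
	if $a \in K(\zeta,r)$.
\end{proof}

\begin{theorem} \label{thm:decomposition}
	Suppose $A \subset \mathbf R^n$ and $m$ is an integer with $0 \leq m <
	n$.

	Then, $B_m(A)$ equals the union of countably many compact sets, each
	of which lies, after a permutation of the coordinates, in the graph of
	a Lipschitz delta-convex map $\phi : \mathbf R^m \to \mathbf R^{n-m}$.
\end{theorem}

\begin{proof}
	By \ref{remark:dis}, we may assume that $A$ is closed and nonempty.
	Let $k = n-m$, let $e_1, \ldots, e_k$ be the standard basis
	of~$\mathbf R^k$, and let $e_0 = 0$.  Consider the countably many
	choices of a permutation of the coordinates, a point $\zeta \in
	\mathbf Q^k$, and a positive integer~$i$.  For each choice, use the
	permutation to identify $\mathbf R^n$ isometrically with $\mathbf R^m
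	\times \mathbf R^k$, denote by $q$ the projection onto the second
	factor, and define
	\begin{equation*}
		\zeta_j = \zeta + e_j/i \quad \text{for $j = 0, \ldots, k$},
		\qquad P = \bigcap_{j=0}^k K (\zeta_j,i).
	\end{equation*}

	\emph{Each $P$ is compact and lies in a graph of the required kind.}
	By \ref{lemma:disc}, $P$~is compact, and there are convex Lipschitzian
	functions $g_0, \ldots, g_k$ on~$\mathbf R^m$ with $g_j(y) + \zeta_j
	\bullet z = |a|^2/2$ for $a = (y,z) \in P$.  Subtracting the equation
	with index~$0$ from the others, we obtain
	\begin{equation*}
		z_j = i \, ( g_0(y) - g_j(y) ) \quad \text{for $(y,z) \in P$
		and $j = 1, \ldots, k$}.
	\end{equation*}

	\emph{Each $P$ is contained in $B_m(A)$.}  If $a \in P$, then $q [ a +
	\Dis (A,a) ]$ contains the affinely independent points $\zeta_0,
	\ldots, \zeta_k$.  Hence $\dim \Dis (A,a) \geq k$.

	\emph{Each $a \in B_m(A)$ belongs to some $P$.}  Take linearly
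	independent $v_1, \ldots, v_k$ in $\Dis(A,a)$.  Their matrix has a
	nonzero minor of order~$k$, so we can choose the permutation such that
	$q(v_1), \ldots, q(v_k)$ form a basis of~$\mathbf R^k$.  The
	simplex~$S$ with vertices $a, a+v_1, \ldots, a+v_k$ lies in $a + \Dis
	(A,a)$ by~\ref{remark:dis}, and $q[S]$ has an interior point $\zeta
	\in \mathbf Q^k$.  Choose $i$ so large that $S \subset \mathbf B(0,i)$
	and $\zeta_0, \ldots, \zeta_k \in q[S]$.  Then each disc $\mathbf
	B(0,i) \times \{ \zeta_j \}$ contains a point~$x$ of~$S$, and $|x-a| =
	\dist (x,A)$.  Thus $a \in P$.
\end{proof}

\begin{remark}
	The subtraction follows Zaj{\'\i}{\v c}ek's treatment of convex
	functions in~\cite{Zaj79}; see \cite{Haj22} for an exposition in
	codimension one.  The function~$u$ goes back to Asplund~\cite{Asp69}.
	It is convex, but we only used that it is bounded on bounded sets.
	Countably many $m$~dimensional planes were already used to reach the
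	strata in \cite[4.15\,(3)]{Fed59} and \cite[4.12]{MS19}.
\end{remark}

It remains to combine the two steps.  As in \cite[4.12]{MS19}, the set~$A$
need not be closed.

\begin{theorem} \label{thm:main}
	Suppose $A \subset \mathbf R^n$ and $m$ is an integer with $0 \leq m
	\leq n$.

	Then, $B_m(A)$ is a countable union of compact sets, hence a Borel
	set, and it is countably $m$~rectifiable.  Moreover, there are
	countably many $m$~dimensional submanifolds of~$\mathbf R^n$ of
	class~$2$ whose union contains $\mathscr H^m$ almost all of $B_m(A)$.
\end{theorem}

\begin{proof}
	If $m = n$, then $B_m(A) = \Clos A$ and the assertions are trivial.
	If $m = 0$, then each graph in \ref{thm:decomposition} is a single
	point, so $B_m(A)$ is countable and the assertions follow.

	Suppose $0 < m < n$, and write $B_m(A)$ as a countable union of
	compact sets~$P$ as in~\ref{thm:decomposition}.  In the permuted
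	coordinates, each $P$ is the image of a compact subset of~$\mathbf
	R^m$ under the Lipschitzian map $y \mapsto (y,\phi(y))$.
	By~\ref{corollary:graph}, it is $\mathscr H^m$ almost covered by
	countably many graphs of maps of class~$2$ on~$\mathbf R^m$, and these
	graphs are $m$~dimensional submanifolds of class~$2$.
\end{proof}

\begin{remark}
	The decomposition \ref{thm:decomposition} says more than is asserted
	in \cite[4.12]{MS19}: the pieces are compact, and the covering without
	exceptional set consists of delta-convex graphs rather than of
	Lipschitzian images.  If $A$ has positive reach, then $\Dis(A,a)$
	generates the normal cone of $A$ at~$a$ by \cite[4.8\,(12)]{Fed59}.
	Thus \ref{thm:decomposition} also extends
	\cite[Proposition~5.1]{RZ17} to arbitrary closed sets.
\end{remark}

\end{document}
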